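\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\ju}{\langle \tau\rangle}
\newcommand{\ccf}{C^\infty_{\rm c}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Complex powers on slowly varying spacetimes]{Complex powers of the wave operator and the spectral action on slowly varying spacetimes}
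\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave operator $\square_g$ on globally hyperbolic spacetimes whose metric has time derivatives of size $O(1/|t|)$, with no asymptotic structure in the spatial directions. We show that $\square_g$ is essentially self-adjoint under a sharp bound on the blueshift. Whenever it is essentially self-adjoint, the trace density of $(\square_g-i\ve)^{-\alpha}$ is meromorphic, and its residues are given by the Hadamard coefficients. This extends the Lorentzian spectral action of Dang and Wrochna to asymptotically stationary spacetimes and to power-law cosmologies. The rate $1/|t|$ is optimal: for any slower rate we construct a geodesically complete, globally hyperbolic spacetime on which $\square_g$ is essentially self-adjoint, but the kernels of its complex powers are unbounded near the diagonal.
\end{abstract}

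\maketitle

\section{Introduction}

\subsection{Introduction and main result}
On a compact Riemannian manifold, the residues of the trace density of $(-\Delta)^{-\alpha}$ are local invariants, and one of them is the scalar curvature \cite{Seeley,Kastler,KW}. This fact underlies the spectral action of Chamseddine--Connes \cite{CC}. Dang and Wrochna \cite{DW} proved a Lorentzian analogue for the wave operator $\square_g=|g|^{-1/2}\p_\mu|g|^{1/2}g^{\mu\nu}\p_\nu$. Their theorem holds in even dimension, on ultrastatic spacetimes and on globally hyperbolic non-trapping Lorentzian scattering spaces. It has since been extended to compactly supported perturbations of static spacetimes \cite{WZ}, to Dirac operators \cite{DVW}, and to scattering spaces of any dimension and signature \cite{SK}.

In all these results the metric is either asymptotically conic or exactly static outside a compact set. The residues are local, so one would like to assume only that $(M,g)$ is globally hyperbolic and that $\square_g$ is essentially self-adjoint. We show that this statement is false, and we find the rate of time dependence up to which it is true.

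Let $M=\rr_t\times Y$ have dimension $n\geq2$, let $g$ be a smooth metric of signature $(+,-,\dots,-)$, and put $X=\p_t$. Writing covectors as $\xi=\tau\,dt+\eta$, we consider the quadratic forms
\[
p(\xi)=-g^{-1}(\xi,\xi),\qquad E=p-\tau\p_\tau p .
\]
If $X$ and $dt$ are timelike, the energy $E$ is positive definite, and we denote by $e$ the dual Riemannian metric. For $g=dt^2-h_t$ one has $e=dt^2+h_t$. Throughout, $\jb{\cdot}$ is a smooth positive even function equal to $|\cdot|$ outside $[-1,1]$.

\begin{definition}\label{def}
We call $(M,g)$ \emph{slowly varying} if:
\begin{enumerate}
\item[(a)] $g(X,X)\geq c$ and $g^{-1}(dt,dt)\geq c$ for some $c>0$;
\item[(b)] $e$ is complete;
\item[(c)] $|\mathcal L_X^{\,j}g|_e\leq C_j\jt^{-1}$ for all $j\geq1$.
\end{enumerate}
\end{definition}

By (a) and (b), the level sets of $t$ are Cauchy surfaces. No bound on spatial derivatives is imposed, null geodesics may be spatially trapped, and $g$ need not converge as $t\to\pm\infty$. Let $u_j$ be the Hadamard coefficients, normalized as in \cite{DW}. Thus $u_0(x,x)=1$ and $u_1(x,x)=-R_g(x)/6$, where $R_g$ is the scalar curvature.

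\begin{theorem}\label{main}
Let $(M,g)$ be slowly varying. Suppose that $\square_g$ is essentially self-adjoint on $\ccf(M)$, and let $P$ be its closure. For $\ve>0$ and $\Re\alpha>\frac n2$, the Schwartz kernel of $(P-i\ve)^{-\alpha}$ is continuous near the diagonal. Its restriction to the diagonal continues meromorphically to $\alpha\in\cc$, with values in $C^\infty(M)$. The poles are simple and lie among the points $\frac n2-k$, $k=0,1,\dots$, and
\begin{equation}\label{residues}
\res_{\alpha=\frac n2-k}(P-i\ve)^{-\alpha}(x,x)=\frac{i}{(4\pi)^{\frac n2}\Gamma(\frac n2-k)}\sum_{j=0}^k\frac{(i\ve)^{k-j}}{(k-j)!}\,u_j(x,x).
\end{equation}
In particular, for $n\geq3$,
\[
\lim_{\ve\to0^+}\res_{\alpha=\frac n2-1}(P-i\ve)^{-\alpha}(x,x)=\frac{R_g(x)}{6i(4\pi)^{\frac n2}\Gamma(\frac n2-1)} .
\]
\end{theorem}

The corresponding spectral action needs neither the regularizer $\ve$ nor a mass. Put $c_n=(4\pi)^{-n/2}e^{-i\pi(n-2)/4}$.

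\begin{theorem}\label{action}
In the setting of Theorem \ref{main}, let $f(\sigma)=\int\hat f(s)e^{-is\sigma}ds$ with $\hat f\in\ccf((0,\infty))$. Then $f(P/\lambda^2)$ has a smooth kernel near the diagonal, and in $C^\infty(M)$, as $\lambda\to\infty$,\footnote{Complex conjugation gives the sign convention of \cite[Thm.~1.2]{DW}. Our moments of $\hat f$ differ from those printed there; the powers of $s$ below are forced by rescaling $f$.}
\[
f(P/\lambda^2)(x,x)\sim c_n\sum_{j\geq0}i^j\lambda^{n-2j}u_j(x,x)\int_0^\infty\hat f(s)s^{j-\frac n2}ds .
\]
\end{theorem}

Self-adjointness is governed by the blueshift. Write $d\mathrm{vol}_g=m\,dt\,dy$ and $\dot p=m^{-1}\p_t(mp)$. Along null bicharacteristics $d\log|\tau|/dt=\dot p/E$. The next condition is therefore a uniform way of asking that frequencies grow at most linearly in $|t|$.

\begin{theorem}\label{esa}
Let $(M,g)$ be slowly varying. Suppose that there are $T_0\geq1$ and a real $\kappa\in C^\infty(M)$, with $X^j\kappa$ and $|dX^j\kappa|_e$ bounded for each $j\geq0$, such that
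\begin{equation}\label{blue}
t\,\dot p\leq E+\kappa p\qquad\text{for }|t|\geq T_0 .
\end{equation}
Then $\square_g$ is essentially self-adjoint on $\ccf(M)$.
\end{theorem}

\begin{remark}\label{examples}
Theorems \ref{main} and \ref{action} apply in the following cases.

(i) \emph{Asymptotically stationary spacetimes.} If $(M,g)$ is slowly varying and $|\mathcal L_Xg|_e=o(1/|t|)$, then \eqref{blue} holds with $\kappa=0$. This covers ultrastatic spacetimes, stationary spacetimes satisfying (a) and (b), and their long-range perturbations in time, whether $Y$ is compact or not.

(ii) \emph{Cosmologies.} Let $g=dt^2-a(t)^2h$ with $h$ complete and $(\log a)^{(j)}=O(\jt^{-1})$ for $j\geq1$. If $ta'/a\geq-1$ for large $|t|$, then \eqref{blue} holds with $\kappa=1+(n-1)ta'/a$. This allows $a=|t|^r$ at infinity for every $r\geq-1$. For $r<-1$ and $Y$ a flat torus, the non-constant Fourier modes have solutions of size $|t|^{r/2}$, so they are in the limit circle case. Hence the coefficient of $E$ in \eqref{blue} cannot be increased.

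(iii) \emph{Scattering spaces.} Let $(M,g)$ be a non-trapping Lorentzian scattering space with boundary defining function $\rho$. Suppose that $dt$ is timelike up to the boundary for some $t\in\rho^{-1}C^\infty(\overline M)$, as is the case for small perturbations of Minkowski space. Then $X=\nabla t/g^{-1}(dt,dt)$ is a scattering vector field, so $\mathcal L_X^{\,j}g=O(\rho)$ and $(M,g)$ is slowly varying. Essential self-adjointness holds by \cite{Vasy}.
\end{remark}

Finally, the decay rate in (c) cannot be relaxed at all.

\begin{theorem}\label{counter}
Let $n\geq3$, and let $F:[0,\infty)\to[1,\infty)$ tend to infinity. There is a metric $g=dt^2-a(t)^2dy^2$ on $\rr\times\mathbb T^{n-1}$ with the following properties.
\begin{enumerate}
\item It satisfies {\rm(a)}, {\rm(b)} and $|\mathcal L_X^{\,j}g|_e\leq C_jF(|t|)\jt^{-1}$ for all $j\geq1$.
\item It is globally hyperbolic and geodesically complete, and $\square_g$ is essentially self-adjoint.
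\item There is a point $x_*$ such that for all $\ve>0$ and $\Re\alpha>\frac n2$, the kernel of $(P-i\ve)^{-\alpha}$ is not a bounded function on any neighborhood of $(x_*,x_*)$.
\end{enumerate}
\end{theorem}

\subsection{Structure of proof}
The difficulty is to show that waves which leave a point under $e^{-isP}$ do not come back from infinity. Without control of spatial derivatives there is no uniform pseudodifferential calculus on $M$. We therefore microlocalize in $(t,\tau)$ only, and treat spatial derivatives as components of a vector estimated by the energy.
\begin{enumerate}
\item In \S\ref{ss:low}, the damping by $\Im z$ gives decay in $t$ at frequencies $|\tau|\lesssim|t|$.
\item In \S\ref{ss:comm} we prove a commutator estimate for positive frequencies. One choice of weight gives Theorem \ref{esa}. Another shows that outgoing waves do not return (\S\ref{ss:res}).
\item In \S\ref{s:had} we deduce that the resolvent agrees with a proper time Hadamard parametrix, up to a smooth kernel with good bounds in $z$.
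\item Theorems \ref{main} and \ref{action} follow in \S\ref{s:diag} by contour integration.
\item In \S\ref{s:counter} we prove Theorem \ref{counter}. An expansion faster than every power of $t$ redshifts waves so much that tiny oscillations of the metric reflect them back in time.
\end{enumerate}

\subsection{Bibliographical remarks}
The scheme of steps (3) and (4) is that of \cite{DW}; see also \cite{DW2} for its formulation conditional on resolvent estimates. We use the Schwinger--DeWitt form of the parametrix \cite{DeWitt}, which shortens the local analysis.

Essential self-adjointness is known for static spacetimes \cite{DS1}, for scattering and asymptotically Minkowski spacetimes \cite{Vasy,NT1,JMS}, and for compactly supported perturbations of static ones \cite{WZ}. Nakamura and Taira \cite{NT2} proved it for metrics on $\rr\times Y$, with $Y$ compact, that approach an ultrastatic metric at the rate $\jt^{-1-\mu}$, $\mu>0$. Theirs is the closest result to Theorem \ref{esa}. Derezi\'nski and Siemssen \cite{DS2} conjectured that a distinguished self-adjoint realization exists on a large class of asymptotically stationary spacetimes, and Wrochna and Zeitoun \cite{WZ} conjectured that their resolvent estimates persist on asymptotically static ones. Theorem \ref{esa} and Proposition \ref{resolvent} establish statements of this kind for the class in Remark \ref{examples}(i). Kami\'nski \cite{Kam} showed that global hyperbolicity and geodesic completeness alone do not imply essential self-adjointness.

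The use of the sign of $\Im z$ in commutator estimates comes from \cite{Vasy,NT1}, and Lemma \ref{low} is in the spirit of Taira's subelliptic estimate \cite{Taira}. Weights of variable order are standard, see e.g.\ \cite{FS}. The resolvent on de Sitter space is computed in \cite{DG}. On asymptotically de Sitter spaces, Zeitoun \cite{Zeitoun} points out that the resolvent might not have Feynman wavefront set, and replaces it by a non-spectral Feynman inverse. The resonant reflection in \S\ref{s:counter} is the mechanism familiar from Wigner--von Neumann potentials.

\subsection{Remarks on assumptions, outlook}
We do not know whether every globally hyperbolic non-trapping scattering space has a time function as in Remark \ref{examples}(iii). Any that do not are covered by \cite{DW,SK} but not by Theorem \ref{main}. Condition (a) excludes horizons and ergoregions.

Theorem \ref{counter} rules out a pointwise trace density, but not every weaker notion of restriction. In fact, after a suitable mollification the residues \eqref{residues} can be recovered from \emph{any} self-adjoint extension on \emph{any} Lorentzian manifold (Proposition \ref{universal}).

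\section{Self-adjointness and resolvent estimates}\label{s:res}

In this section $(M,g)$ is slowly varying. Constants depend only on those in Definition \ref{def} and on the seminorms of the symbols involved. The hypotheses are invariant under $t\mapsto-t$, so it suffices to treat positive frequencies.

\subsection{Calculus in the time variable}
Since $dt(X)=1$, the reverse Cauchy--Schwarz inequality shows that the two quantities in (a) are also bounded above. Hence
\begin{equation}\label{forms}
|p|+\tau^2\leq C_0E,\qquad p+C_0\tau^2\geq cE,\qquad|\dot p|\leq C_0\jt^{-1}E .
\end{equation}

Let $\delta\in\{0,\frac14\}$. A \emph{weight of type $\delta$} is a smooth function $b(t,\tau)>0$ such that
\[
|\p_\tau^k\log b|\leq C_k\ju^{-k}\quad(k\geq1),\qquad|\p_t^j\p_\tau^k\log b|\leq C_{jk}\jt^{-1}\ju^{\delta-k}\quad(j\geq1,\ k\geq0).
\]
Such a $b$ is temperate for the metric $\ju^{2\delta}dt^2+\ju^{-2}d\tau^2$. We write $a\in S(b)$ if $|\p_t^j\p_\tau^ka|\leq C_{jk}b\ju^{\delta j-k}$. We put $\Op(a)=a(t,\hbar D_t)$, with $\hbar>0$ small, and denote by $\dagger$ the adjoint for the measure $dt$.

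These operators act on sections $\Phi$ of $\cc T^*M\oplus\cc$ componentwise in the frame $dt,dy^i$. Let $\|\Phi\|$ be the $L^2$ norm defined by $E\oplus1$ and $d\mathrm{vol}_g$, and set $\|\Phi\|_b=\|\Op(b)\Phi\|$.

The fiber norms depend on $t$, but this does not affect the calculus. Indeed, fix $y$ and let $\mathcal E(t)$ be the matrix of $m(E\oplus1)$. The solution of $S'=\frac12S\mathcal E^{-1}\mathcal E'$, $S(0)=\mathcal E(0)^{1/2}$, satisfies $S^TS=\mathcal E$. By (c), $S^{(j)}S^{-1}=O(\jt^{-1})$ for $j\geq1$, and so $S(t)S(t')^{-1}=O(\jb{t-t'}^C)$. Reducing the amplitude $S(t)S(t')^{-1}a(t,\tau)$ gives, uniformly in $y$,
\[
S\Op(a)S^{-1}-\Op(a)\in\hbar\Op S(b\ju^{-1}\jt^{-1}),\qquad a\in S(b).
\]
In the frame $S$, the coefficients of $mp$ are bounded and their $t$-derivatives are $O(\jt^{-1})$. So the calculus of \cite[\S\S18.4--18.6]{Ho} applies on each line $\rr\times\{y\}$, and its estimates can be integrated in $y$. In particular, $\Op(b)$ is invertible for small $\hbar$, the norms $\|\cdot\|_b$ and $\|\cdot\|_{1/b}$ are dual, and $\|\Op(a)\Phi\|_{b_1}\leq C\|\Phi\|_{b_1b}$ for $a\in S(b)$. Every correction term in a composition contains a $t$-derivative of a weight or of a coefficient, and hence a factor $\jt^{-1}$.

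Put
\[
Ju=(-i\hbar\,du,\,u),\qquad V_b=\{u:\|Ju\|_b<\infty\}.
\]
Then $\|u\|_{b\ju}\leq C\|Ju\|_b$, and $\Op(b):V_b\to V_1$ is an isomorphism. By (b), $\ccf(M)$ is dense in $V_1$. Applying $\Op(b)^{-1}$ and cutting off in $t$ shows that it is dense in every $V_b$.

Let $\Im z>0$, and suppose that $\zeta=\hbar^2z$ satisfies $|\zeta|\leq1$. The form of $\hbar^2(\square_g-z)$ is
\[
Q(u,v)=\int\big(p(\hbar\,du,\hbar\,d\bar v)-\zeta u\bar v\big)\,d\mathrm{vol}_g .
\]
It is bounded on $V_b\times V_{1/b}$, and $\Im Q(v,v)=-\Im\zeta\,\|v\|^2$. Let $a$ be a weight of type $0$. Since $\Op(a)$ commutes with $\p_y$, commuting it with $D_t$ and with the coefficients gives
\begin{equation}\label{crude}
|Q(\Op(a)u,v)-Q(u,\Op(a)^\dagger v)|\leq C\hbar\|Ju\|_{b_1}\|Jv\|_{b_2}\quad\text{if }b_1b_2\geq a\ju^{-1}\jt^{-1}.
\end{equation}
If instead $a=a(\tau)$ has compactly supported derivative, the same bound holds whenever $b_1b_2\geq c\ju^{-N}\jt^{-1}$ for some $N$.

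\subsection{Elliptic and low frequency estimates}\label{ss:low}

\begin{lemma}\label{ell}
Let $u,f\in L^2(M)$ satisfy $\hbar^2(\square_g-z)u=f$ in the sense of distributions. For $b=\ju^r\jt^l$ and $\hbar$ small,
\[
\|Ju\|_{b/\ju}\leq C\big(\|u\|_b+\|f\|_{b/\ju^2}\big).
\]
In particular $u\in V_{1/\ju}$, and $Q(u,v)=\jb{f,v}$ for all $v\in V_{\ju}$.
\end{lemma}

\begin{proof}
Let $Q_0$ be the form obtained from $Q$ by replacing $p$ with $p+C_0\tau^2$ and $\zeta$ with $-1$. It is coercive on $V_1$ by \eqref{forms}. For test functions $v$,
\begin{equation}\label{Q0}
Q_0(u,v)=\jb{f+(1+\zeta)u,v}+C_0\jb{\hbar D_tu,\hbar D_tv}.
\end{equation}
By \eqref{crude} for $Q_0$, the form $Q_0(\Op(b_1)^{-1}\cdot,\Op(b_1)^\dagger\cdot)$ is still coercive for small $\hbar$, if $b_1$ is a weight of type $0$. By the Lax--Milgram theorem, each bounded functional on $V_{1/b_1}$ equals $Q_0(u',\cdot)$ for a unique $u'\in V_{b_1}$. For $b_1=b/\ju$, the right-hand side of \eqref{Q0} has norm at most $C(\|u\|_b+\|f\|_{b/\ju^2})$. It remains to show that $u'=u$.

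First let $b=1$. Then $u'\in L^2$, so $u-u'$ is an $L^2$ solution of $(L+1)v=0$, where $L\geq0$ is a weighted Laplacian of a complete metric. Testing with $\chi^2v$, for cutoffs $\chi\to1$ with $\sup|d\chi|_e\to0$, gives $v=0$. For general $b$, both $u$ and $u'$ now lie in $V_{b_2}$ for a weight $b_2$ smaller than $b/\ju$ and $1/\ju$. Uniqueness in $V_{b_2}$ gives $u=u'$.
\end{proof}

For $\Im z\geq\ve>0$ we use the notation
\[
\Lambda=(1+|z|)^{1/2},\qquad\Theta=1+\Lambda/\Im z .
\]

\begin{lemma}\label{low}
Let $k\in\frac12\mathbb N_0$, and let $\hbar=\hbar_0/\Lambda$ with $\hbar_0$ small and fixed. Suppose that $(\square_g-z)u=\phi$, where $\phi\in L^2$ is supported in a fixed compact set, and that $\|u\|\leq\|\phi\|/\Im z$. Then
\[
\mathcal N_k:=\|Ju\|_{\ju^{-k-1}\jt^k}\leq C\Theta^k\|\phi\| .
\]
\end{lemma}

\begin{proof}
The case $k=0$ is Lemma \ref{ell}. For $k\geq\frac12$, take
\[
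a=\ju^{-k}\jt^k\jb{\nu\tau}^{-1}\jb{\nu t}^{-k},\qquad0<\nu\leq1,
\]
and $v=\Op(a)u\in V_1$. Apply \eqref{crude} with $b_2=\ju^{-1/2}\jt^{-1/2}$, and take imaginary parts. Uniformly in $\nu$,
\[
\hbar^2\Im z\,\|v\|^2\leq C\hbar^2\|\phi\|\|v\|+C\hbar\,\mathcal N_{k-1/2}^2 .
\]
Since $(\hbar\Im z)^{-1}\leq C\Theta$, letting $\nu\to0$ gives $\|u\|_{\ju^{-k}\jt^k}\leq C(\|\phi\|+\Theta^{1/2}\mathcal N_{k-1/2})$. Lemma \ref{ell} completes the induction.
\end{proof}

\subsection{The commutator estimate and self-adjointness}\label{ss:comm}
Fix a smooth $\psi(\tau)$ equal to $0$ for $\tau\leq2$ and to $1$ for $\tau\geq3$, and write $\Pi=\psi(\hbar D_t)$.

\begin{lemma}\label{comm}
Let $b$ be a weight of type $\delta$, let $\ell=\log b$, and let $\lambda\in\{0,1\}$. Let $\sigma(t,y,\tau)$ be real, with $\sigma$ and $d_y\sigma$ in $S(\jt^{-1})$ uniformly in $y$. Suppose that for each value of the parameter $\tau\geq1$,
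\begin{equation}\label{C}
\mathcal C:=(\p_t\ell)E+(\tau\p_\tau\ell)\dot p+\sigma p\ \geq\ \lambda\jt^{-1}E
\end{equation}
as quadratic forms on $T^*M$. Then there is $G\in\Op S(b^2)$, bounded from $V_{b_1b^2}$ to $V_{b_1}$ for every weight $b_1$, such that for $u\in V_b$ and $w=\Pi u$,
\[
\Re Q(w,Gw)\geq\Im\zeta\,\|w\|_b^2+c\lambda\hbar\|Jw\|^2_{b\ju^{-1/2}\jt^{-1/2}}-C\hbar(\hbar+|\zeta|)\|Jw\|^2_{b\ju^{\delta-1}\jt^{-1/2}} .
\]
\end{lemma}

\begin{proof}
By density we may take $u\in\ccf(M)$. We write $\equiv$ for equality up to terms bounded by the last one in the statement. Let $\tilde\psi(\tau)$ vanish for $\tau\leq1$ and equal $1$ for $\tau\geq\frac32$. For a symbol $\mathcal B$ with values in quadratic forms, put
\[
[\mathcal B]=\Re\iint\Op\big(\tilde\psi\,b^2\tau^{-1}m\mathcal B\big)\hbar\,dw\cdot\hbar\,d\bar w\;dt\,dy .
\]

The operator $A=\Op(b)^\dagger\Op(b)$ is symmetric for $dt$ and commutes with $\p_y$. So the imaginary part of the first term of $Q(w,Aw)$ comes from the commutators of $A$ with the coefficients of $mp$ and with $D_t$. Their leading contributions to $-\Im Q(w,Aw)$ have symbols
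\[
\hbar b^2\,\p_\tau\ell\,\p_t(mp)\qquad\text{and}\qquad-\hbar b^2\,\p_t\ell\,m\,\p_\tau p .
\]
The second one pairs $dw$ with $w$. In it we substitute $w=\Op(\tilde\psi/\tau)\hbar D_tw$ and use $\tau\p_\tau p=p-E$. This gives
\[
-\Im Q(w,Aw)\equiv\Im\zeta\,\|w\|_b^2+\hbar\big[(\tau\p_\tau\ell)\dot p+(\p_t\ell)(E-p)\big].
\]
We have dropped three kinds of terms. The second order terms of the expansions lie in $\hbar^2S(b^2\ju^{2\delta-2}\jt^{-1})$ as forms in $Jw$. The commutator of $\Op(b)$ with $\zeta m$ contributes $\hbar|\zeta|S(b^2\ju^{-1}\jt^{-1})$ as a form in $w$. Inserting $\tilde\psi$ produces terms of order $-\infty$ in $\hbar$ and $\tau$, because $\tilde\psi=1$ near $\supp\psi$.

Next let $A_1=\Op(\tilde\psi b^2\tau^{-1}(\sigma+\p_t\ell))$. Derivatives falling on its symbol, and the $\zeta$ term of $Q$, produce errors of the allowed size. Hence $\hbar\Re Q(w,A_1w)\equiv\hbar[(\sigma+\p_t\ell)p]$. For $G=-iA+\hbar A_1$ we obtain
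\[
\Re Q(w,Gw)\equiv\Im\zeta\,\|w\|_b^2+\hbar[\mathcal C].
\]
Now apply the sharp G\aa rding inequality for systems \cite[Thm.~18.6.14]{Ho} to $\mathcal C-\lambda\jt^{-1}E\geq0$. The symbol lies in $S(b^2\ju^{\delta-1}\jt^{-1})$ and the inequality gains $\hbar\ju^{\delta-1}$, so the error is again of the allowed size. Finally, $[\jt^{-1}E]$ controls the weighted norm of $\hbar\,dw$, and $\hbar D_tw$ controls $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{esa}]
As $\square_g$ is real, it suffices to show that an $L^2$ solution of $(\square_g-i\hbar^{-2})u=0$ vanishes when $\hbar$ is small. Here $\zeta=i$, and $\|Ju\|_{1/\ju}\leq C\|u\|$ by Lemma \ref{ell}.

Let $\chi(t)\in[0,1]$ vanish for $t\leq T_0$ and equal $1$ for $t\geq T_0+1$. Choose $\omega(t)>0$ so that $-\omega'/\omega$ is $O(\jt^{-1})$ with all its derivatives, and so that it is
\begin{itemize}
\item equal to $1/t$ for large $t$,
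\item at least $1/t$ for $t\geq T_0+1$,
\item at least a large multiple of $\jt^{-1}$ for $t\leq T_0+1$.
\end{itemize}
Then $\omega\geq c\jt^{-1}$. For $L\geq1$ put
\[
b=(1+\omega\ju/L)^{-1},\qquad\sigma=(1-b)\chi\kappa/t .
\]
The weight $b$ has type $0$, uniformly in $L$. For $\tau\geq1$, by \eqref{forms} and \eqref{blue},
\[
\mathcal C=(1-b)\Big(-\frac{\omega'}{\omega}E-\dot p+\frac{\chi\kappa}{t}\,p\Big)\geq0 .
\]
Let $w=\Pi u$, $j_\nu=\jb{\nu\hbar D_t}^{-1}$ and $w_\nu=j_\nu w\in V_1$. Lemma \ref{comm} with $\lambda=0$ gives, uniformly in $\nu$ and $L$,
\[
\|w_\nu\|_b^2\leq\Re Q(w_\nu,Gw_\nu)+C\hbar\|u\|^2 .
\]

We move $j_\nu$ to the second argument. Its commutator with the coefficients is bounded in $S(\ju^{-1}\jt^{-1})$ and is $O(\nu)$ in $S(\jt^{-1})$. Applied to $Jw$, it therefore tends to $0$ in the norm $\|\cdot\|_{\jt}$. Moreover $\|JGw_\nu\|_{1/\jt}\leq C_L\|u\|$, because $b^2\leq CL\jt/\ju$. So for fixed $L$,
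\[
Q(w_\nu,Gw_\nu)-Q(w,j_\nu Gw_\nu)\to0\qquad(\nu\to0).
\]
Since $Q(u,\cdot)=0$ on $V_{\ju}$, \eqref{crude} with $a=\psi$ gives $|Q(w,j_\nu Gw_\nu)|\leq C\hbar\|u\|^2$, uniformly in $\nu$ and $L$. Letting $\nu\to0$ and then $L\to\infty$, we find $\|\Pi u\|^2\leq C\hbar\|u\|^2$.

The same bound holds for $\psi(-\hbar D_t)u$. For $v=u-\psi(\hbar D_t)u-\psi(-\hbar D_t)u$ it follows directly from \eqref{crude} and $\Im Q(v,v)=-\|v\|^2$. Hence $\|u\|^2\leq C\hbar\|u\|^2$, and $u=0$.
\end{proof}

\subsection{Outgoing waves do not return}\label{ss:res}
From now on we assume essential self-adjointness instead of \eqref{blue}, and we write $R(z)=(P-z)^{-1}$.

\begin{proposition}\label{resolvent}
Let $K\subset M$ be compact and $\ve>0$. The following hold uniformly for $\Im z\geq\ve$.
\begin{enumerate}
\item For each $j$ there is $N$ such that $\|R(z)\phi\|_{H^j(K)}\leq C\Lambda^N\|\phi\|_{H^N}$ for all smooth $\phi$ supported in $K$.
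\item Let $t_1<t_2$. Let $a$ and $\varphi$ range over a bounded subset of $C^\infty(M)$, with $\varphi$ real, $\supp a\subset K\cap\{t\geq t_2\}$, and $\p_t\varphi\leq-c<0$ on $\supp a$. For each $r$ there is $k$ such that
\[
\|R(z)(ae^{i\varphi/s})\|_{L^2(K\cap\{t\leq t_1\})}\leq C(s\Lambda)^r\Theta^k,\qquad0<s\leq1 .
\]
The same is true with the direction of time reversed.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: freezing the metric.} Let $\vartheta$ be smooth and nondecreasing, with $\vartheta(t)=t$ for $|t|\leq1$ and $\vartheta'(t)=0$ for $|t|\geq2$. Define $g_T$ by evaluating the coefficients of $g$ at time $T\vartheta(t/T)$. These metrics are slowly varying uniformly in $T\geq1$, and for them
\[
|\dot p|\leq C_1\mu_TE,\qquad\mu_T(t)=\jt^{-1}\jb{t/T}^{-1}.
\]
Their wave operators $P_T$ are essentially self-adjoint by Theorem \ref{esa}. For $\phi\in\ccf(M)$ put $u_T=(P_T-z)^{-1}\phi$. Any weak $L^2_{\rm loc}$ limit point of $u_T$ as $T\to\infty$ is an $L^2(M,g)$ solution of $(\square_g-z)u=\phi$, so it equals $R(z)\phi$. It is therefore enough to prove (1) and (2) for $g_T$, uniformly in large $T$. We write $u=u_T$ and take $\hbar=\hbar_0/\Lambda$.

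\emph{Step 2: a weighted estimate.} Fix $r\in\mathbb N$ and $t_1'<t_2'$. Let $\mathsf r(t)$ be smooth and nondecreasing, equal to $0$ for $t\leq t_1'$ and to $r$ for $t\geq t_2'$. For $0<\nu\leq1$ put
\[
b_0=\ju^{\mathsf r(t)}e^{C_2\int_0^t\jb{t'}^{-1}dt'},\qquad b=b_0\,(1+\nu\omega_T\ju)^{-N},\qquad\omega_T=e^{-C_1\int_0^t\mu_T}.
\]
These are weights of type $\frac14$, uniformly in $\nu$ and $T$. Take $\sigma=0$ in \eqref{C}. The factor of $b$ containing $\nu$ contributes a nonnegative multiple of $C_1\mu_TE-\dot p\geq0$. The factor $b_0$ contributes at least $(C_2-C_0r)\jt^{-1}E$. So \eqref{C} holds with $\lambda=1$ once $C_2$ is large in terms of $r$.

Choose an integer $k\geq C_2$, and $N=r+k+1$. Since $\mu_T$ is integrable, $\omega_T$ is bounded below for each $T$. Hence $b\leq C_{\nu,T}\ju^{-k-1}\jt^k$, and $u\in V_b$ by Lemma \ref{low}.

Write $w=\Pi u$ and $\tilde b=b\ju^{-1/2}\jt^{-1/2}$. Since $\hbar+|\zeta|\leq2\hbar_0$, the error in Lemma \ref{comm} is absorbed when $\hbar_0$ is small. Using \eqref{crude} with $a=\psi$, we get
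\[
c\hbar\|Jw\|_{\tilde b}^2\leq|Q(w,Gw)|\leq\hbar^2|\jb{\phi,\Pi Gw}|+C\hbar\,\mathcal N_k\|Jw\|_{\tilde b}.
\]
The first term on the right is at most $C\hbar^2\|\phi\|_{\tilde b\jt}\|Jw\|_{\tilde b}$. Letting $\nu\to0$ and using Lemma \ref{low},
\begin{equation}\label{weighted}
\|\Pi u\|_{b_0\ju^{1/2}\jt^{-1/2}}\leq C\big(\|\phi\|_{b_0\jt^{1/2}}+\Theta^k\|\phi\|\big).
\end{equation}
If $\chi\in\ccf((t_2',\infty))$, the left-hand side controls $\|\chi\Pi u\|_{\ju^r}$. The first term on the right is at most $C\|\phi\|_{\ju^r}$. It is at most $C\|\phi\|$ if $\phi$ is supported in $K\cap\{t\leq t_1\}$ with $t_1<t_1'$.

\emph{Step 3: proof of (1).} Place $t_2'$ in the past of a compact neighborhood $K'$ of $K$. Then \eqref{weighted}, its time reverse, and the trivial bound at frequencies $|\tau|\leq3$ give
\[
\|D_t^ru\|_{L^2(K')}\leq C\Lambda^r\Theta^k\|\phi\|_{H^r}.
\]
Also $\square_g^ju=z^ju+\sum_{l<j}z^{j-1-l}\square_g^l\phi$ on $K'$. By \eqref{forms}, the system $(\square_g^j,D_t^{2j})$ is elliptic. Interior regularity gives (1).

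\emph{Step 4: proof of (2).} Choose $t_1<t_1'<t_2'<t_2$, and let $\phi$ be supported in $K\cap\{t\leq t_1\}$. Since the operator is real, its resolvent is equal to its own transpose. So we must show that
\[
\Big|\iint Wu\,dt\,dy\Big|\leq C(s\Lambda)^r\Theta^k\|\phi\|,\qquad W=m\,a\,e^{i\varphi/s}.
\]
This is trivial for $s\geq c\hbar/6$, so let $s<c\hbar/6$. Integrating by parts $r$ times in $t$ and using \eqref{weighted},
\[
\Big|\iint W\,\Pi u\,dt\,dy\Big|\leq C(s/\hbar)^r\|\chi\Pi u\|_{\ju^r}\leq C(s\Lambda)^r\Theta^k\|\phi\| ,
\]
where $\chi=1$ near $\supp a$. The rest of $u$ is paired with $(1-\psi(-\hbar D_t))W$. This involves only frequencies $\geq-3/\hbar\geq-c/2s$, whereas $\p_t\varphi/s\leq-c/s$. By non-stationary phase it is $O(s^\infty)$ in every polynomially weighted $L^2$ norm. It has compact support in $y$, and $m^{-1}$ grows at most polynomially in $t$ there. So its pairing with $u$ is $O(s^\infty)\|\phi\|$.
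\end{proof}

\section{The Hadamard parametrix approximates the resolvent}\label{s:had}

\subsection{The proper time parametrix}\label{ss:param}
This subsection uses no global assumption. Fix $x_0\in M$ and a geodesically convex neighborhood $\mathcal U$. Let $\Omega(x,x')$ be the squared geodesic distance on $\mathcal U\times\mathcal U$, with the sign that makes it positive for timelike separation. The $u_j\in C^\infty(\mathcal U\times\mathcal U)$ solve, in normal coordinates centered at $x'$,
\[
\big(j+x\cdot\p_x+\tfrac14\,x\cdot\p_x\log|g|\big)u_j=-\square_gu_{j-1},\qquad u_{-1}=0,\quad u_0(x',x')=1
\]
(see \cite[\S5, \S8]{DW}). By Borel's lemma, choose $A\in C^\infty([0,\infty)\times\mathcal U\times\mathcal U)$, vanishing for $s\geq1$, with $A\sim\sum_j(is)^ju_j$ as $s\to0$. Put
\[
k(s,x,x')=c_n\,s^{-n/2}e^{-i\Omega(x,x')/4s}A(s,x,x').
\]
The transport equations say that $(i\p_s-\square_g)k=O(s^\infty)$ in $C^\infty$.

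Let $\chi\in\ccf(\mathcal U)$ equal $1$ near the closure of a small coordinate ball $U\ni x_0$. Let $\mathcal K(s)$ be the operator with kernel $\chi(x)k(s,x,x')$. By stationary phase, for $\phi\in\ccf(U)$ the function $\mathcal K(s)\phi$ is smooth up to $s=0$, where it equals $\phi$. The error $\mathcal F(s)=(i\p_s-\square_g)\mathcal K(s)$ has kernel
\begin{equation}\label{error}
s^{-\frac n2-1}e^{-i\Omega/4s}B(s,x,x')+O_{C^\infty}(s^\infty),
\end{equation}
where $B$ is smooth and supported in $\{s\leq1,\ x\in\supp d\chi\}$.

\subsection{Resolvent approximation}
Put $H(z)=i\int_0^\infty e^{isz}\mathcal K(s)\,ds$.

\begin{proposition}\label{approx}
In the setting of Theorem \ref{main}, if $U$ is small enough, then $R(z)-H(z)$ has a smooth kernel $D(z)$ on $U\times U$. Each $C^j$ norm of $D(z)$ is polynomially bounded in $z$ on $\{\Im z\geq\ve\}$, and is $O(\Lambda^{-\infty})$ on $\{\Im z\geq\Lambda^{3/2}\}$.
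\end{proposition}

\begin{proof}
For $\phi\in\ccf(U)$, integration by parts in $s$ gives
\[
R(z)\phi-H(z)\phi=iR(z)\int_0^\infty e^{isz}\mathcal F(s)\phi\,ds .
\]
The $O(s^\infty)$ term of \eqref{error} integrates to a kernel which is $O((\Im z)^{-\infty})$ in $C^\infty$ and has compact support in $x$. It is handled by Proposition \ref{resolvent}(1).

On the future null cone of $x_0$ with the vertex removed, the gradient of $\Omega(\cdot,x_0)$ is future null. There $t>t(x_0)$ and $\p_t\Omega>0$, and the signs are opposite on the past cone. After shrinking $U$, a partition of unity in $x$ therefore gives $B=B_0+B_++B_-$ and $c>0$ such that $|t-t(x_0)|\leq c$ on $U$ and
\[
|\Omega|\geq c\ \text{ on }\supp B_0,\qquad\pm(t-t(x_0))\geq2c,\quad\pm\p_t\Omega\geq c\ \text{ on }\supp B_\pm .
\]

For $B_0$, integrate by parts $r$ times using $e^{-i\Omega/4s}=-4is^2\Omega^{-1}\p_se^{-i\Omega/4s}$. There are no boundary terms, since the pairing with $\phi$ is $O(s^\infty)$. The resulting kernel has $C^j$ norm at most
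\[
C\int_0^1e^{-s\Im z}s^{-\frac n2-1-j}(s+s^2\Lambda^2)^r\,ds .
\]
For large $r$ this is polynomially bounded. When $\Im z\geq\Lambda^{3/2}$ it is $O(\Lambda^{C_j-r})$. As $r$ is arbitrary, Proposition \ref{resolvent}(1) again gives the claim.

For $B_\pm$, put $v=R(z)\p_{x'}^\beta\big(s^{-\frac n2-1}e^{-i\Omega/4s}B_\pm\big)$, with $R(z)$ acting in $x$. Proposition \ref{resolvent}(2), with $\varphi=-\Omega/4$ and $2r$ in place of $r$, bounds $v$ in $L^2(U)$. Proposition \ref{resolvent}(1) bounds it in $H^{2j}(U)$. Interpolating,
\[
\|v\|_{H^j(U)}\leq C(\Lambda/s)^N(s\Lambda)^r\Theta^k ,
\]
where $N$ depends on $j$ and $\beta$ but \emph{not} on $r$. For $r\geq N$, the integral against $e^{-s\Im z}ds$ converges and is polynomially bounded. When $\Im z\geq\Lambda^{3/2}$ we have $\Theta\leq2$, and the integral is $O(\Lambda^{3N-r/2})$. Sobolev embedding concludes the proof.
\end{proof}

\section{Diagonal restriction, poles and residues}\label{s:diag}

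\subsection{Complex powers}
Let $\gamma_\ve$ be the contour $\Im z=\frac\ve2+|\Re z|$, oriented from left to right. We take the cut of $(z-i\ve)^{-\alpha}$ along $i\ve+i\rr_+$. For $\Re\alpha>0$, Cauchy's and Hankel's formulas give
\begin{gather}
(P-i\ve)^{-\alpha}=\frac1{2\pi i}\int_{\gamma_\ve}(z-i\ve)^{-\alpha}R(z)\,dz,\label{contour}\\
\frac1{2\pi}\int_{\gamma_\ve}(z-i\ve)^{-\alpha}e^{isz}dz=\frac{e^{i\pi\alpha/2}}{\Gamma(\alpha)}s^{\alpha-1}e^{-\ve s}\qquad(s>0).\label{hankel}
\end{gather}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{approx}, the kernel of $(P-i\ve)^{-\alpha}$ on $U\times U$ is
\[
\frac{e^{i\pi\alpha/2}}{\Gamma(\alpha)}\int_0^1s^{\alpha-1}e^{-\ve s}k(s,x,x')\,ds+\frac1{2\pi i}\int_{\gamma_\ve}(z-i\ve)^{-\alpha}D(z,x,x')\,dz .
\]
The second term is entire in $\alpha$, with values in $C^\infty$. The first converges absolutely for $\Re\alpha>\frac n2$. So the kernel is continuous there, and bounded locally uniformly in $(\alpha,\ve)$.

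On the diagonal $\Omega=0$, and the first integral is the Mellin transform of $c_ns^{-n/2}e^{-\ve s}A(s,x,x)$. Taylor expansion in $s$ continues it meromorphically. Its residue at $\frac n2-k$ is
\[
c_n\,i^k\sum_{j\leq k}\frac{(i\ve)^{k-j}}{(k-j)!}u_j(x,x).
\]
Since $e^{i\pi(\frac n2-k)/2}c_ni^k=i(4\pi)^{-n/2}$, this gives \eqref{residues}.
\end{proof}

\subsection{The spectral action}
\begin{proof}[Proof of Theorem \ref{action}]
The function $f$ is entire, and rapidly decreasing in $\{\Im\sigma\leq1\}$. Hence
\[
f(P/\lambda^2)=\frac1{2\pi i}\int_{\Im z=\lambda^2}f(z/\lambda^2)R(z)\,dz .
\]
By Fourier inversion, its kernel on $U\times U$ is
\[
\int\hat f(s)\,k(s/\lambda^2,x,x')\,ds+\frac1{2\pi i}\int_{\Im z=\lambda^2}f(z/\lambda^2)D(z,x,x')\,dz .
\]
Both terms are smooth, and the first has the stated expansion on the diagonal. In the second, the part $|z|\leq\lambda^{5/2}$ lies in $\{\Im z\geq\Lambda^{3/2}\}$ for large $\lambda$, so there $D=O(\lambda^{-\infty})$. On the remaining part $|z|/\lambda^2\geq|z|^{1/5}$, so $f(z/\lambda^2)=O(|z|^{-\infty})$, while $D$ is polynomially bounded. The second term is thus $O(\lambda^{-\infty})$ in $C^\infty$.
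\end{proof}

\subsection{Arbitrary self-adjoint extensions}
The following is a form of the familiar principle that short time asymptotics do not feel the boundary. Let $\phi$ be a real Schwartz function on $\rr^n$ whose Fourier transform equals $1$ near $0$. In normal coordinates $v$ centered at $x_0$, define $\phi_\delta$ by
\[
\phi_\delta\,d\mathrm{vol}_g=\delta^{-n}\phi(v/\delta)\chi_0(v)\,dv,
\]
where $\chi_0\in\ccf(U)$ is real and equals $1$ near $x_0$.

\begin{proposition}\label{universal}
Let $(M,g)$ be any Lorentzian manifold, let $P$ be any self-adjoint extension of $\square_g|_{\ccf(M)}$, and let $\frac12<\theta<1$. Then, as $s\to0^+$,
\[
Z(s):=\jb{e^{-isP}\phi_{s^\theta},\phi_{s^\theta}}\sim c_ns^{-n/2}\sum_{j\geq0}(is)^ju_j(x_0,x_0).
\]
Consequently $e^{i\pi\alpha/2}\Gamma(\alpha)^{-1}\int_0^1s^{\alpha-1}e^{-\ve s}Z(s)\,ds$ is meromorphic, with residues \eqref{residues}.
\end{proposition}

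\begin{proof}
Let $\delta=s^\theta$ and $0<s'\leq s$. On $\supp B$ we have $d_{x'}\Omega\neq0$, and each integration by parts in $x'$ gains $s'/\delta\leq s^{1-\theta}$. So $\|\mathcal F(s')\phi_\delta\|=O(s^\infty)$. Since $\mathcal K(s')\phi_\delta\in\ccf(M)$, Duhamel's formula gives $Z(s)=\jb{\mathcal K(s)\phi_\delta,\phi_\delta}+O(s^\infty)$.

Outside $\{|v|\leq s^{1/2}\}$ the mass of $\phi_\delta$ is $O(s^\infty)$. Inside, $\p^\beta k=O(s^{-n/2-|\beta|/2})$. All moments of $\phi$ of positive order vanish, and $\delta/s^{1/2}=s^{\theta-1/2}$. Taylor's formula therefore gives $Z(s)=k(s,x_0,x_0)+O(s^\infty)$.
\end{proof}

\section{Sharpness of the decay rate}\label{s:counter}

\subsection{Separation of variables}
Let $d=n-1\geq2$, let $\mathbb T=\rr/2\pi\mathbb Z$, and let $g=dt^2-a(t)^2dy^2$ on $\rr\times\mathbb T^d$. Fourier series and conjugation by $a^{d/2}$ turn $\square_g$ into the direct sum over $k\in\mathbb Z^d$ of the operators
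\[
P_k=\p_t^2+|k|^2a^{-2}-V,\qquad V=\tfrac d2(\log a)''+\tfrac{d^2}4\big((\log a)'\big)^2 ,
\]
on $L^2(\rr,dt)$. If $a\geq1$ and $V$ is bounded, each potential is bounded, so $\square_g$ is essentially self-adjoint. Such a metric is globally hyperbolic. It is also geodesically complete, since conservation of momentum bounds $\dot t$ and $\dot y$ along each geodesic.

\subsection{A single reflection}

\begin{lemma}\label{mirror}
Let $N\geq2$ and $r=4N+16$. Let $a$ be smooth and nondecreasing, with $a=1$ for $t\leq1$ and $a=\mathrm{const}\cdot t^r$ for large $t$. Let $\mathcal A$ be a compact subset of $\{\Re\alpha>\frac n2,\ \ve>0\}$. For all large $T$ there exist:
\begin{itemize}
\item a real $W\in\ccf((T,T+1))$ with $|W^{(j)}|\leq T^{-1}$ for $j\leq N$;
\item $t_0\in[-6,-2]$, and $\Phi\in\ccf(M)$ supported within distance $1/N$ of $(t_0,0)$, with $\|\Phi\|_{L^1}=1$,
\end{itemize}
such that the wave operator $P^W$ for the scale factor $ae^W$ satisfies
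\[
|\jb{(P^W-i\ve)^{-\alpha}\Phi,\Phi}|\geq N+1,\qquad(\alpha,\ve)\in\mathcal A .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the construction.} Put $K=Ta(T)\asymp T^{r+1}$ and $\mu=T^{-N-2}$. Let $\eta(t)=\int_0^ta^{-1}$ be the conformal time, which is bounded for $t\geq0$. Choose $t_0\in[-6,-2]$ with $\eta(T)-\eta(t_0)\in\pi\mathbb Z$. Fix $0\leq\beta\in\ccf((0,1))$ with $\int\beta=1$, and set
\[
\theta(t)=2K(\eta(t)-\eta(T)),\qquad W(t)=\mu\,\beta(t-T)\cos\theta(t).
\]
On $[T,T+1]$ we have $\theta'=2T+O(1)$, and the higher derivatives of $\theta$ are bounded. This gives the bounds on $W$.

Fix $0\leq\varphi\in\ccf(\rr^d)$ of integral $1$, write $y=(y_1,y')$, and put $\Delta_1=KT^{-3}$, $\Delta_2=K^{1/4}$. Let $\Phi=\beta_K(t)\phi(y)$, where
\[
\beta_K(t)=K^2\beta(K^2(t-t_0)),\qquad\phi(y)=e^{iKy_1}\Delta_1\Delta_2^{d-1}\varphi(\Delta_1y_1,\Delta_2y').
\]
Let $\mathcal B=\{k:|k_1-K|\leq KT^{-2},\ |k'|\leq K^{1/3}\}$. Then
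\begin{equation}\label{box}
\sum_{k\in\mathcal B}|\hat\phi(k)|^2\asymp\Delta_1\Delta_2^{d-1}\geq K^{5/4}T^{-3},\qquad\sum_{k\notin\mathcal B}|\hat\phi(k)|^2=O(K^{-\infty}).
\end{equation}
Below, limits are taken as $T\to\infty$ and are uniform in $k\in\mathcal B$. Expanding $V$ and using $W''=-4T^2W+O(\mu T)$, we find that $P_k^W-P_k$ is multiplication by
\begin{equation}\label{w}
w_k(t)=\mu T^2\big(2(d-1)\beta(t-T)\cos\theta(t)+o(1)\big),\qquad\supp w_k\subset[T,T+1].
\end{equation}

\emph{Step 2: the unperturbed Green function.} Let $z\in\gamma_\ve$ and $q=|k|^2a^{-2}-z$. Then $|q|\geq c(|k|^2a^{-2}+1)$. Choose the root with $\Im\sqrt q<0$. By the Liouville--Green approximation \cite[Ch.~6]{Olver}, the equation $u''+(q-V)u=0$ has solutions $q^{-1/4}e^{\mp i\int\sqrt q}(1+O(\mathcal V))$, with the corresponding formula for $u'$, as soon as
\[
\mathcal V=\int_\rr\big(|q^{-1/4}(q^{-1/4})''|+|V||q|^{-1/2}\big)dt
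\]
is small. (The Volterra equation for the error has a bounded kernel, because $\Im\sqrt q$ has a fixed sign.) Here $\mathcal V\leq C\int_1^\infty t^{-2}(1+|k|/a)^{-1}dt\to0$, uniformly in $z$. So for $t'\leq t$, the kernel of $(P_k-z)^{-1}$ is
\begin{equation}\label{green}
\tfrac i2\,q(t)^{-1/4}q(t')^{-1/4}\,e^{-i\int_{t'}^t\sqrt q}\,(1+o(1)).
\end{equation}
Put $v=(P_k-z)^{-1}\beta_K$. Then \eqref{green} gives, uniformly in $z\in\gamma_\ve$,
\begin{equation}\label{vb}
\Im z\,\|v\|^2=\Im\jb{v,\beta_K}\leq C/K,\qquad|v|^2\leq C/(KT)\ \text{ on }[T,T+1].
\end{equation}

Now fix $z$, and let $t\in[T,T+1]$ and $t'\in\supp\beta_K$. Expanding the square root,
\[
2\int_{t'}^t\sqrt q=2|k|(\eta(t)-\eta(t'))-\frac z{|k|}\int_{t'}^ta+O(T^{-2}).
\]
We have $|k|^{-1}\int_{t'}^ta\to s_0:=1/(r+1)$. Moreover $|k|=k_1+O(K^{-1/3})$ and $|k|=K(1+O(T^{-2}))$. By the choice of $t_0$, the first term on the right is thus $\theta(t)+o(1)$ modulo $2\pi$. Therefore
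\begin{equation}\label{v2}
v(t)^2=-\frac1{4KT}\big(e^{-i\theta(t)}e^{is_0z}+o(1)\big),\qquad t\in[T,T+1].
\end{equation}

\emph{Step 3: the reflected wave.} By the second resolvent identity,
\[
\big\langle\big((P_k^W-z)^{-1}-(P_k-z)^{-1}\big)\beta_K,\beta_K\big\rangle=-\int w_kv^2\,dt+O\Big(\frac{\|w_k\|_\infty^2\|v\|^2}{\Im z}\Big).
\]
By \eqref{w} and \eqref{vb}, the first term is $O(\mu T/K)$ and the second is $O(\mu^2T^4/K)=o(\mu T/K)$, uniformly on $\gamma_\ve$. By \eqref{v2}, for fixed $z$ the first term equals $\frac{(d-1)\mu T}{4K}(e^{is_0z}+o(1))$. Since $\Re\alpha>1$, dominated convergence in \eqref{contour} and formula \eqref{hankel} give, uniformly on $\mathcal A$,
\[
\big\langle\big((P_k^W-i\ve)^{-\alpha}-(P_k-i\ve)^{-\alpha}\big)\beta_K,\beta_K\big\rangle=\frac{(d-1)\mu T}{4K}\Big(\frac{e^{i\pi\alpha/2}s_0^{\alpha-1}e^{-\ve s_0}}{i\,\Gamma(\alpha)}+o(1)\Big).
\]
The leading coefficient is nonzero and independent of $k$. For $k\notin\mathcal B$ the left-hand side is $O(\|\beta_K\|^2)=O(K^2)$. Summing with \eqref{box},
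\[
\big|\big\langle\big((P^W-i\ve)^{-\alpha}-(P-i\ve)^{-\alpha}\big)\Phi,\Phi\big\rangle\big|\geq c\,T^{-N-4}K^{1/4}\asymp T^{1/4}.
\]
The unperturbed metric is slowly varying. By Theorem \ref{main} and the local uniformity noted in its proof, $\jb{(P-i\ve)^{-\alpha}\Phi,\Phi}$ stays bounded as $T\to\infty$. The lemma follows.
\end{proof}

\subsection{Infinitely many reflections}

\begin{proof}[Proof of Theorem \ref{counter}]
Decreasing $F$ if necessary, we may assume that it is nondecreasing and $O(\jt)$. Let $\mathcal A_N$ be an increasing exhaustion of $\{\Re\alpha>\frac n2,\ \ve>0\}$ by compact sets. Fix a smooth nondecreasing $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $a_1=1$, $r_1=0$, and $r_N=4N+16$ for $N\geq2$.

Suppose that $a_{N-1}$ has been constructed, and is a multiple of $t^{r_{N-1}}$ for large $t$. Choose $S_N\geq N$ beyond all earlier modifications, and so large that $F(S_N)\geq r_N$. Add $(r_N-r_{N-1})\chi(t-S_N)/t$ to $(\log a_{N-1})'$, leaving $a_{N-1}$ unchanged for $t\leq S_N$. Apply Lemma \ref{mirror} to the result, with $\mathcal A_N$ and a large $T_N>S_N+1$. This yields a nondecreasing $a_N$, a perturbation $W_N$, a time $t_N$ and a test function $\Phi_N$.

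We impose one more requirement on $S_{N+1}$. Let $P_N$ be the wave operator of $a_N$. Let $P'$ be any essentially self-adjoint wave operator whose scale factor equals $a_N$ for $t\leq S$. Given $z\notin\rr$ and $\epsilon>0$, there is $v\in\ccf(M)$ with $\|(P_N-z)v-\Phi_N\|\leq\epsilon$. If $\supp v\subset\{t<S\}$, then both resolvents applied to $\Phi_N$ are within $\epsilon/|\Im z|$ of $v$. So the matrix elements of the resolvents at $\Phi_N$ converge as $S\to\infty$, uniformly in $P'$. By \eqref{contour} and dominated convergence, we can take $S_{N+1}$ so large that all later modifications together change $\jb{(P_N-i\ve)^{-\alpha}\Phi_N,\Phi_N}$ by at most $1$ on $\mathcal A_N$.

Let $a=\lim a_N$. Apart from the terms $W_N'$, we have $(\log a)'=\varrho(t)/t$, where $0\leq\varrho\leq F$ and all derivatives of $\varrho$ are bounded. For each $j$, all but finitely many $W_N$ satisfy $|W_N^{(j)}|\leq T_N^{-1}$, and their supports are disjoint. This proves (1), and (2) follows from \S5.1.

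Finally, $|\jb{(P-i\ve)^{-\alpha}\Phi_N,\Phi_N}|\geq N$ on $\mathcal A_N$, while $\|\Phi_N\|_{L^1}=1$. Along a subsequence $t_N\to t_*$, so the supports of $\Phi_N$ shrink to $x_*=(t_*,0)$. This proves (3).
\end{proof}

\end{document}
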